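# Laplacian Feedback Is Universal for Nash Equilibrium Seeking over Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which continuous-time learning dynamics can be run over a network, where players have only estimates of each other's actions. Take any family of controllable, Nash stationary learning rules, nonlinear and with arbitrary internal state. Suppose that, under perfect information and at arbitrary individual speeds, its bounded solutions reach the Nash equilibrium of every smooth, strongly monotone game. We prove that the same holds under the Laplacian feedback of Gadjov and Pavel, once the algebraic connectivity exceeds an explicit bound that does not depend on the rules or their speeds. The converse also holds. No Lyapunov function or timescale separation is assumed. The proof shows that convergence under perfect information forces passivity of some order $\alpha\in[0,2]$, and that the network is passive of all these orders at once. The endpoints correspond to equilibrium-independent passivity and $\delta$-passivity, and every intermediate order occurs. For globally Lipschitz rules that solve one-player quadratic problems exponentially fast, boundedness is automatic.

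## I. Introduction

In Nash equilibrium (NE) seeking over a network, each player's cost depends on all actions, but the player hears only from its neighbours. Gadjov and Pavel [1] distributed gradient play by giving each player an estimate of the action profile and closing the loop through the graph Laplacian. They suggested that passivity offers a systematic route to other distributed dynamics. Two questions follow. Which learning dynamics can be distributed in this way? Is passivity only a proof technique, or does the problem force it?

We answer both for controllable, Nash stationary learning rules. Every family of such rules that works in all strongly monotone games under perfect information also works under Laplacian feedback, provided that
$$\lambda_2(L)>\frac{9N\theta^2}{\mu}+3\theta. \tag{1}$$
Here $N$ is the number of players, and $\mu,\theta$ are the monotonicity and Lipschitz constants of the pseudo-gradient. Any connected graph satisfies (1) after its weights are scaled. For gradient play, [1] gives the bound $\theta^2/\mu+\theta$ for convergence and $N\theta^2/\mu+\theta$ for exponential convergence. Nine times the latter therefore serves all rules simultaneously.

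*Literature review.* Distributed schemes have mostly been analyzed one dynamics at a time. Examples include gradient play [1]–[3], proximal best response [4], and methods for merely monotone games [5]. A common tool is that the augmented pseudo-gradient is monotone relative to the equilibrium, although it is generally not monotone [3], [6]. The general framework of [7] distributes a centralized algorithm by timescale separation, with a tuning that depends on the algorithm.

Under perfect information there are two main passivity theories. Equilibrium-independent passivity (EIP) covers gradient and mirror dynamics [1], [8]. The theory of $\delta$-passivity covers the Smith and Brown–von Neumann–Nash dynamics [9], [10]. Existing converse results for games concern Lyapunov functions of a prescribed form [10], or a linear filter and local stability [11].

Our converse is closest in method to Kharitenko and Scherer [12]. They showed that the multiplier test of O'Shea, Zames and Falb [13] is exact for a linear discrete-time plant if the plant may be replicated. Without replication it is not exact [14]. We share their use of duality and of time-shifted copies. Here the plants are nonlinear, and the destabilizing map must be the pseudo-gradient of a game.

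*Contributions.* *First*, we show that the game, seen through the Laplacian estimator, is strictly passive of every order $\alpha\in[0,2]$ under (1). *Secondly*, we show that convergence under perfect information, passivity of a common order, and convergence over networks are equivalent (Theorem 1). We remove the boundedness hypothesis for two broad classes of rules (Theorems 2 and 3). *Thirdly*, for every $\alpha\in(0,2)$ we construct a globally convergent rule that is passive of that order only (Theorem 4). The two existing theories thus do not account for all convergent dynamics.

Sections II and III give the background and the model. Section IV studies the network, and Section V the necessity of passivity. Section VI proves the convergence theorems, and Section VII gives the examples.

## II. Preliminaries

*Notations.* We write $|\cdot|$ for the Euclidean norm, $\iota=\sqrt{-1}$, and $N_\Omega(x)$ for the normal cone of a convex set. For a signal $a$ on $\mathbb R$, $\hat a$ is its Fourier transform and $\Delta_\tau a=a(\cdot+\tau)-a$. The space $H^1$ consists of signals with $a,\dot a\in L^2$, and $C_c^1$ of continuously differentiable signals with compact support. The constant $C$ may change from line to line.

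We use two classical results. By Kirszbraun's theorem, a nonexpansive map on a subset of a Euclidean space has a nonexpansive extension to the whole space. By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.

### A. Graph theory

Let $L$ be the Laplacian of a connected, undirected, positively weighted graph on $N\ge2$ vertices. Let $\lambda_2$ be its smallest positive eigenvalue. For $\omega\neq0$ put
$$H(\omega)=\iota\omega\,(L+\iota\omega I)^{-1}(NI-\mathbf 1\mathbf 1^T).$$
Since $H=H^T$, its $i$th row and its $i$th column have the same norm, denoted $g_i(\omega)$.

**Lemma 1.** *There are $T_1,\dots,T_N>0$ such that*
$$\tfrac1{\sqrt3}\min\{1,T_i|\omega|\}\le g_i(\omega)\le T_i|\omega|. \tag{2}$$

*Proof.* Let $\chi\perp\mathbf 1$ be such that $L\chi$ is the $i$th column of $NI-\mathbf 1\mathbf 1^T$, and put $T_i=|\chi|$. Expansion in eigenvectors of $L$ gives
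$$\frac{T_i|\omega|}{\sqrt{1+\omega^2/\lambda_2^2}}\le g_i(\omega)\le T_i|\omega|.$$
Let $L_i$ be $L$ with row and column $i$ deleted. It is positive definite, its inverse has nonnegative entries, and $\lambda_{\min}(L_i)\le\lambda_2$ by interlacing. The vector $(\chi_i-\chi_k)_{k\ne i}$ equals $L_i^{-1}\mathbf 1$. Its largest entry is therefore $\|L_i^{-1}\|_\infty\ge1/\lambda_2$.

Two entries of $\chi$ thus differ by at least $1/\lambda_2$, so $\lambda_2^{-2}\le2T_i^2$. With $s=T_i|\omega|$ we obtain $g_i\ge s/\sqrt{1+2s^2}$, which implies (2). ∎

### B. Fractional inner products

For $a,b\in H^1$ and $\alpha\in[0,2]$ define
$$\langle a,b\rangle_\alpha=\frac1{2\pi}\int|\omega|^\alpha\operatorname{Re}(\hat a^*\hat b)\,d\omega,\qquad \|a\|_\alpha^2=\langle a,a\rangle_\alpha .$$
The endpoints are $\int a^Tb\,dt$ and $\int\dot a^T\dot b\,dt$. The *increment function* of the pair is
$$q_{a,b}(\tau)=\frac{\int(\Delta_\tau a)^T\Delta_\tau b\,dt}{\min\{1,\tau^2\}}.$$
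It extends continuously to $[0,\infty]$, with $q_{a,b}(0)=\langle a,b\rangle_2$ and $q_{a,b}(\infty)=2\langle a,b\rangle_0$.

Let $k_\omega(\tau)=|e^{\iota\omega\tau}-1|^2/\min\{1,\tau^2\}$, with $k_\omega(0)=\omega^2$ and $k_\omega(\infty)=2$. Then $0\le k_\omega\le4+\omega^2$, and Plancherel's identity gives
$$q_{a,b}(\tau)=\frac1{2\pi}\int k_\omega(\tau)\operatorname{Re}(\hat a^*\hat b)\,d\omega. \tag{3}$$
Consequently $\langle a,b\rangle_\alpha=\int q_{a,b}\,d\nu_\alpha$ for a finite positive measure $\nu_\alpha$. Here $\nu_0$ is a point mass at $\infty$, $\nu_2$ is a point mass at $0$, and otherwise $\nu_\alpha$ is a multiple of $\min\{1,\tau^2\}\tau^{-1-\alpha}d\tau$.

In particular, let $\Phi$ be $\theta$-Lipschitz with $\Phi(0)=0$. Then
$$\|\Phi(a)\|_\alpha\le\theta\|a\|_\alpha,\qquad \langle\Phi(a),a\rangle_\alpha\ge\mu\|a\|_\alpha^2, \tag{4}$$
the second inequality holding when $\Phi$ is $\mu$-strongly monotone. Directly from the definition,
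$$\|a\|_\alpha\le\|a\|_{H^1},\qquad \|\Delta_\tau a\|_0\le2\tau^{\alpha/2}\|a\|_\alpha. \tag{5}$$

## III. Problem Statement

### A. Game formulation

Player $i\in\{1,\dots,N\}$ chooses $x_i$ in a convex set $\Omega_i\subseteq\mathbb R^{n_i}$. Its cost $J_i$ is defined on $\mathbb R^n$, where $n=\sum_i n_i$. The pseudo-gradient $F$ has blocks $F_i=\nabla_iJ_i$.

**Assumption 1.** The communication graph is undirected and connected, with positive weights.

**Assumption 2.** $F$ is $C^1$, $\mu$-strongly monotone and $\theta$-Lipschitz on $\mathbb R^n$, and the game has an NE $x^*$.

The NE is the unique point of $\prod_i\Omega_i$ with $-F_i(x^*)\in N_{\Omega_i}(x_i^*)$ for all $i$. Its existence is automatic when the action sets are closed.

### B. Learning rules with perfect information

A *learning rule* with convex action set $\Omega$ is a system
$$\dot\xi=f(\xi,u),\qquad x=h(\xi),\qquad \xi\in Z. \tag{6}$$
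Here $Z$ is a subset of a Euclidean space and $h(Z)\subseteq\Omega$. On a neighbourhood of $Z$, $f$ is locally Lipschitz and $h$ is $C^1$. The input $u$ is the negative gradient reported to the player.

A *trajectory* is a solution in $Z$ with a $C^1$ input. It is *bounded* if it stays in a compact subset of $Z$. A *rest point* is a pair $(\bar\xi,\bar u)$ with $f(\bar\xi,\bar u)=0$, and its output is $\bar x=h(\bar\xi)$.

**Assumption 3 (Nash stationarity).**

(i) For every $\bar x\in\Omega$ and $\bar u\in N_\Omega(\bar x)$, some rest point has input $\bar u$ and output $\bar x$.

(ii) If a bounded trajectory on $\mathbb R$ has constant input $\bar u$ and constant output $\bar x$, then $\bar u\in N_\Omega(\bar x)$.

**Assumption 4 (Controllability).** For every rest point and every compact set $K$ of triples $(\xi,u,\dot u)$ with $\xi\in Z$, there are $T_0$ and another such compact set $K'$ with the following property. Each triple in $K$ can be reached from $(\bar\xi,\bar u,0)$, and steered back to it, in time $T_0$ within $K'$.

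These assumptions hold for gradient play, for its momentum variants in minimal linear form, for saturated gradient play $\dot x=\tanh u$, and for mirror dynamics $\dot\xi=u$ with $h$ mapping onto an open convex set. They involve no dissipation inequality.

Let $\mathfrak L$ be a family of rules, possibly a single rule. A *society* consists of $N\ge2$ players, each using a rule from $\mathfrak L$ at a speed $c_i>0$ of its own choice. Under perfect information it evolves as
$$\mathcal P:\quad \dot\xi_i=c_if_i(\xi_i,u_i),\quad x_i=h_i(\xi_i),\quad u=-F(x). \tag{7}$$

An *excursion* is a trajectory on $\mathbb R$ that equals one fixed rest point outside a compact interval. Its increment function is that of the pair $(u-\bar u,x-\bar x)$.

**Definition 1.** A rule is *passive of order* $\alpha\in[0,2]$ if $\langle u-\bar u,x-\bar x\rangle_\alpha\ge0$ on every excursion.

The property does not depend on the speed. A storage function returns to its initial value along an excursion. Hence EIP implies passivity of order $0$, and $\delta$-passivity implies passivity of order $2$. At these orders Definition 1 is the cyclic form of the two notions, in the sense of [15].

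## IV. NE Seeking Dynamics over a Graph

We use the feedback of [1] without change. Player $i$ keeps an estimate $\mathbf x^i\in\mathbb R^n$ whose $i$th block is its own action. Let $\mathbf x$ stack the estimates. The selection matrices $\mathcal R$ and $\mathcal S$ extract the actions $x=\mathcal R\mathbf x$ and the remaining entries $z=\mathcal S\mathbf x$.

Put $\mathbf L=L\otimes I_n$, and let $\mathbf F(\mathbf x)$ have blocks $F_i(\mathbf x^i)$. The map $\mathbf F$ is again $\theta$-Lipschitz. The networked society is
$$\widetilde{\mathcal P}:\quad\begin{cases}\dot\xi_i=c_if_i(\xi_i,u_i),\qquad x_i=h_i(\xi_i),\\ u=-\mathbf F(\mathbf x)-\mathcal R\mathbf L\mathbf x,\\ \dot z=-\mathcal S\mathbf L\mathbf x.\end{cases} \tag{8}$$
For the rule $\dot x_i=u_i$ this is the dynamics of [1]. The matrix $M=\mathcal S\mathbf L\mathcal S^T$ is, up to a permutation, a direct sum of copies of the matrices $L_i$. It is positive definite, so the estimator is an exponentially stable linear filter.

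Translate the actions so that $x^*=0$. Subtract $F(x^*)$ from $F$ and translate the inputs accordingly, so that $F(0)=0$.

For an action signal $a$ that vanishes in the distant past, let $\mathbf a$ be the stacked estimates it generates from zero initial conditions. To allow other initial conditions, fix a transient $\zeta\in H^1$ and define the causal map
$$\mathcal Na=\mathbf F(\mathbf a+\zeta)+\mathcal R\mathbf L(\mathbf a+\zeta). \tag{9}$$

**Lemma 2.** *Let Assumptions 1 and 2 and condition (1) hold. For every $\alpha\in[0,2]$ there are $\eta>0$ and $C$ such that, for all $a\in C_c^1$,*
$$\langle\mathcal Na,a\rangle_\alpha\ge\eta\|a\|_\alpha^2-C\|a\|_\alpha,\qquad \|\mathcal Na\|_\alpha\le C(1+\|a\|_\alpha). \tag{10}$$
*If $\zeta=0$, the linear term in the first inequality can be omitted.*

*Proof.* We drop the subscript $\alpha$. Write $\mathbf a=\mathbf 1\otimes m+p$, where $m$ is the average estimate. Since the filter is stable and $a=\mathcal R\mathbf a$, the quantities $\|a\|$, $\|\mathbf a\|$ and $\|m\|+\|p\|$ are equivalent. The second inequality follows from (4).

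*Step 1: reciprocity.* Let $p^i=(p^i_j)_j$ be the disagreement held by player $i$. Let $p_j=(p^i_j)_i$ be the disagreement about action $j$.

The vector $\dot{\mathbf a}_j+L\mathbf a_j$ vanishes except in position $j$. Summing its entries shows that this position holds $N\dot m_j$. Hence $\hat p^i_j=H_{ij}\hat m_j$, and
$$|\hat p_i|=g_i|\hat m_i|,\qquad |\hat p^i|\le g_i|\hat m|. \tag{11}$$
The same function $g_i$ thus governs how well player $i$ is seen and how well it sees.

*Step 2: decomposition.* With $z=\mathcal S\mathbf a$ we have $\langle\dot z,z\rangle=0$. Therefore
$$\langle\mathcal R\mathbf L\mathbf a,a\rangle=\langle\mathbf L\mathbf a,\mathbf a\rangle+\langle\dot z,z\rangle\ge\lambda_2\|p\|^2. \tag{12}$$
Put $y=\mathbf F(\mathbf a+\zeta)$ and $e=y-F(m)$. Since $a=m+\mathcal Rp$, (4) gives
$$\langle y,a\rangle\ge\mu\|m\|^2-\|y\|\|p\|-|\langle e,m\rangle|, \tag{13}$$
$$\|y\|\le\theta\big(\sqrt N\|m\|+\|p\|+\|\zeta\|\big),\qquad \|e\|\le\|y\|+\theta\|m\|. \tag{14}$$
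Pointwise in time we also have $|e_i|\le\theta(|p^i|+|\zeta^i|)$.

*Step 3: high frequencies.* Split $m_i=m_i^-+m_i^+$ into its parts with $T_i|\omega|\le1$ and $T_i|\omega|>1$. By (2) and (11), $\|m^+\|\le\sqrt3\|p\|$. Thus
$$|\langle e,m^+\rangle|\le\sqrt3\,\|e\|\|p\|. \tag{15}$$

*Step 4: low frequencies.* Placing the whole weight $|\omega|^\alpha$ on $m_i^-$ gives
$$|\langle e_i,m_i^-\rangle|\le\theta\big(\|p^i\|_0+\|\zeta^i\|_0\big)W_i,\qquad W_i^2=\frac1{2\pi}\int_{T_i|\omega|\le1}|\omega|^{2\alpha}|\hat m_i|^2d\omega.$$
By (2) and (11), $|\hat p^i|\le T_i|\omega||\hat m|$. Hölder's inequality yields
$$\|p^i\|_0^2\le\frac{T_i^\alpha}{2\pi}\int|\omega|^\alpha|\hat p^i|^{2-\alpha}|\hat m|^\alpha d\omega\le T_i^\alpha\|p^i\|^{2-\alpha}\|m\|^\alpha .$$
On the low band, $|\omega||\hat m_i|\le\sqrt3|\hat p_i|/T_i$. In the same way,
$$W_i^2\le(\sqrt3/T_i)^\alpha\|m_i\|^{2-\alpha}\|p_i\|^\alpha.$$
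The time constants cancel in the product. By the Hölder and Cauchy–Schwarz inequalities,
$$\sum_i\|p^i\|_0W_i\le\sum_i\big(\|p^i\|\|m_i\|\big)^{1-\frac\alpha2}\big(\sqrt3\|m\|\|p_i\|\big)^{\frac\alpha2}\le\sqrt{3N}\,\|m\|\|p\|. \tag{16}$$

*Step 5: conclusion.* Since $W_i\le T_i^{-\alpha/2}\|m\|$, all terms containing $\zeta$ are together at most $C\|\zeta\|_{H^1}\|a\|$. For $N\ge2$ we have $(1+2\sqrt3)\sqrt N+\sqrt3\le6\sqrt N$. Combining (12)–(16) gives
$$\langle\mathcal Na,a\rangle\ge\mu\|m\|^2-6\sqrt N\theta\|m\|\|p\|+(\lambda_2-3\theta)\|p\|^2-C\|\zeta\|_{H^1}\|a\|.$$
The quadratic form is positive definite exactly when (1) holds. ∎

**Remark 1.** Lemma 2 cannot be obtained by applying (4) to $\mathcal R^T\mathbf F+\mathbf L$, because this map may be non-monotone for every $L$. Take two scalar players and $F(x)=x+\varphi(|x|)(x_2,-x_1)$. Let the smooth function $\varphi$ equal $3$ near zero and $-3$ far away, with $|r\varphi'(r)|\le1$. Then Assumption 2 holds. If $\mathbf x^1$ is near zero and $\mathbf x^2$ is far away, the two players see the Jacobian rows $(1,3)$ and $(3,1)$. The resulting quadratic form is negative in the consensus direction $\mathbf 1\otimes(1,-1)$, on which $\mathbf L$ vanishes.

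## V. Necessity of Passivity

We show that a family with no common order of passivity oscillates in some game.

### A. An alternative

**Lemma 3.** *For any family $\mathfrak L$, one of the following holds.*

*(a) All its rules are passive of one common order $\alpha\in[0,2]$.*

*(b) There are finitely many excursions of its rules, at suitable speeds and with repetitions allowed, whose increment functions have a strictly negative sum on $[0,\infty]$.*

*Proof.* Let $\mathcal Q\subset C[0,\infty]$ consist of the increment functions of all excursions at all speeds. Suppose (b) fails. By rational approximation of the coefficients, no nonnegative combination of elements of $\mathcal Q$ is strictly negative.

The strictly negative functions form an open convex cone. By Hahn–Banach separation and the Riesz representation theorem, the set
$$\mathcal M=\Big\{\nu\text{ a probability measure on }[0,\infty]:\ \int q\,d\nu\ge0\ \text{ for all }q\in\mathcal Q\Big\}$$
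is nonempty. It is convex and weak-* compact.

For $c>0$ define
$$(D_cq)(\tau)=\frac{\min\{1,c^2\tau^2\}}{\min\{1,\tau^2\}}\,q(c\tau).$$
The prefactor extends to a continuous positive function on $[0,\infty]$, and the operators $D_c$ commute. Speeding up an excursion by $c$ changes $q$ into $c^{-1}D_cq$. Hence $\nu\mapsto D_c^*\nu$, normalized to mass one, maps $\mathcal M$ continuously into itself.

The Schauder–Tychonoff theorem gives $\nu\in\mathcal M$ with $D_2^*\nu=2^\alpha\nu$ for some real $\alpha$. The elements of $\mathcal M$ satisfying this equation form a compact convex set, which the normalized $D_3^*$ preserves. A second application gives such a $\nu$ with $D_3^*\nu=b\nu$ for some $b>0$.

Let $\psi(\omega)=\int k_\omega\,d\nu$. This function is continuous, even and nonnegative. It is not identically zero, because $\int_1^2k_\omega(\tau)d\omega>0$ for every $\tau$. Since $D_ck_\omega=k_{c\omega}$,
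$$\psi(2\omega)=2^\alpha\psi(\omega),\qquad\psi(3\omega)=b\psi(\omega).$$
The function $s\mapsto e^{-\alpha s}\psi(e^s)$ therefore has period $\log2$. A shift by $\log3$ multiplies it by a constant, and comparing maxima shows that the constant is $1$. A continuous function with two incommensurable periods is constant.

Thus $\psi(\omega)=C|\omega|^\alpha$ with $C>0$. The bound $\psi\le4+\omega^2$ forces $0\le\alpha\le2$. By (3), $\nu\in\mathcal M$ now gives (a). ∎

### B. Construction of a game

The next lemma turns alternative (b) into an exact periodic solution. We allow small observation errors so that it also applies over a graph.

**Lemma 4.** *Suppose Assumption 3(ii) and alternative (b) hold. Then there are a society, a periodic trajectory of its rules with input $U$ and nonconstant output $X$, and $\mu,\theta,\delta>0$ with the following property.*

*Let $X^i$ and $U_i'$ be $C^1$ functions with the same period, within $\delta$ of $X$ and $U_i$ in the $C^1$ norm, with $X^i_i=X_i$. Then some game satisfying Assumption 2 with constants $\mu,\theta$ has*
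$$F_i(X^i(t))=-U_i'(t)\qquad\text{for all }i,t. \tag{17}$$

*Proof. Step 1: periodic data.* Stack the $m$ excursions into one pair $(u,x)$, each component taking values in $\mathbb R^{n_0}$. Translate their rest values to zero. Undoing this translation will only shift the arguments of the costs and add linear terms.

Repeat the excursions with a period longer than twice an interval outside which all are at rest. Since $\hat x$ is analytic and not identically zero, we can choose the period so that the first Fourier coefficient of $x$ is nonzero.

Within this proof, measure time so that the period is $2\pi$. Let $(\cdot,\cdot)$ be the inner product averaged over a period, and let $\sigma_t$ be the time shift. For shifts of at most half a period, the repeated copies do not overlap. Thus (b) gives $c>0$ with
$$(\Delta_\tau u,\Delta_\tau x)\le-4c\tau^2\quad(|\tau|\le\pi),\qquad(u,x)\le-4c.$$
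Fix $\mu>0$ so small that $g=-u-2\mu x$ satisfies $(\Delta_\tau g,\Delta_\tau x)\ge2c\tau^2$ and $(g,x)\ge2c$. Fix also a linear map $\ell:\mathbb R^{n_0}\to\mathbb C$ such that $e^{-\iota t}\ell(x(t))$ has mean $1$.

*Step 2: a monotone map.* Let $\varepsilon>0$ be small. Choose a trigonometric polynomial $V$, of degree $K\ge1$, with $\|V-g\|_{C^1}\le\varepsilon$. Let $\mathcal H$ be the Euclidean space of $\mathbb R^{n_0}$-valued trigonometric polynomials of degree at most $K$. Let $Y$ be the orthogonal projection of $x$ onto $\mathcal H$. For small $\varepsilon$,
$$(\Delta_\tau V,\Delta_\tau Y)\ge c\tau^2\quad(|\tau|\le\pi),\qquad(V,Y)\ge c.$$
Hence $G_0(\sigma_tY)=\sigma_tV$ and $G_0(0)=0$ define a map on a subset of $\mathcal H$. Since $V$ is Lipschitz, there is $\gamma>0$ such that, on this subset,
$$(G_0y-G_0y',y-y')\ge\gamma\|G_0y-G_0y'\|_{\mathcal H}^2 .$$
So $I-2\gamma G_0$ is nonexpansive, and Kirszbraun's theorem extends $G_0$ to a monotone Lipschitz map on $\mathcal H$.

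Average $\sigma_{-t}G_0\sigma_t$ over $t$, which preserves the prescribed values. Then convolve with a narrow radial mollifier. The result $G$ is smooth and monotone, commutes with shifts, and has bounded first and second derivatives. Moreover,
$$\|G(Y)-V\|_{C^1}\le\varepsilon,\qquad\|G(0)\|_{C^1}\le\varepsilon.$$

*Step 3: players and costs.* Take $P>2K$ groups of $m$ players. Index the players by $i=(k,j)$, where $k$ is the group and $j$ the excursion. With $t_k=2\pi k/P$, group $k$ follows
$$X_k(t)=x(t+t_k),\qquad U_k(t)=u(t+t_k).$$
On action profiles use the norm $|v|_P^2=P^{-1}\sum_i|v_i|^2$. This scaling does not change monotonicity or Lipschitz constants.

Sampling at the points $t_k$ is an isometry from $\mathcal H$ into the space of profiles. Let $A$ be its adjoint, and let $\Pi_i$ set block $i$ to zero. With $b=\sqrt{2K+1}$,
$$|y(t)|\le b\|y\|_{\mathcal H},\qquad\|A(I-\Pi_i)v\|_{\mathcal H}\le b|v_i|/P. \tag{18}$$
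Define
$$\Phi_i(v)=[G(A\Pi_iv)]_j(t_k),\qquad\kappa_i(v)=\frac1P\sum_{l=1}^Pe^{-\iota t_l}\ell\big((\Pi_iv)_l\big).$$
Neither depends on $v_i$. The function $\kappa_i$ lets player $i$ read the phase of the oscillation from the other players.

Convergence of Riemann sums for $x$ and $\dot x$ shows that, as $P\to\infty$,
$$A\Pi_iX(t)\to\sigma_tY,\qquad\kappa_i(X(t))\to e^{\iota t}$$
in $C^1$, uniformly in $i$. Take $P$ large and then $\delta$ small. The residual
$$e_i(t)=-U_i'(t)-2\mu X_i(t)-\Phi_i(X^i(t))$$
then has $C^1$ norm at most $3\varepsilon$. Also, $\kappa_i(X^i(t))$ has modulus at least $1/2$, and its argument is a circle diffeomorphism $\phi_i$ with derivative at least $1/2$.

Fix a smooth cutoff $\chi$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. For $s\in\mathbb C$ put
$$\Psi_i(s)=\chi(|s|)\,e_i\big(\phi_i^{-1}(\arg s)\big)-\big(1-\chi(|s|)\big)\Phi_i(0).$$
This map is $C^1$, with $|D\Psi_i|\le C_0\varepsilon$ for an absolute constant $C_0$.

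Let $\varrho$ be a smooth radial convex function with bounded Hessian. Choose it to vanish on a ball containing the values of every $X_i$, and to have Hessian at least $I$ outside a larger ball $B$. Set
$$J_i(v)=\mu|v_i|^2+\Lambda\varrho(v_i)+v_i^T\big[\Phi_i(v)+\Psi_i(\kappa_i(v))\big].$$
The pseudo-gradient is
$$F_i(v)=2\mu v_i+\Lambda\nabla\varrho(v_i)+\Phi_i(v)+\Psi_i(\kappa_i(v)).$$
It satisfies (17) and $F(0)=0$. By Assumption 3(ii), the profile of rest outputs is therefore an NE of the untranslated game. The map $F$ is $C^1$, with a Lipschitz bound $\theta$ independent of the perturbed curves.

*Step 4: strong monotonicity.* At a point $v$ and in a direction $w$, write
$$D\Phi_i(v)w=[DG(Av)Aw]_j(t_k)+d_i.$$
By (18) and the derivative bounds on $G$, there is $C_1$, independent of $P$, such that $|d_i|\le C_1|w|_P$ for all $i$. If $v_i\in B$, then $|d_i|\le C_1P^{-1/2}|w|_P$.

Let $w'$ keep only the blocks of $w$ for which $v_i\notin B$. We have $(Aw,DG(Av)Aw)\ge0$, $|\kappa_i(w)|\le\|\ell\||w|_P$ and $P^{-1}\sum_i|w_i|\le\sqrt m|w|_P$. Hence
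$$\frac{w^TDF(v)w}{P}\ge\Big(2\mu-\sqrt m\,C_0\varepsilon\|\ell\|-\frac{\sqrt m\,C_1}{\sqrt P}\Big)|w|_P^2-\sqrt m\,C_1|w|_P|w'|_P+\Lambda|w'|_P^2.$$
Choose $\varepsilon$, and then $P$, so that each subtracted term in the parentheses is at most $\mu/3$. With $\Lambda=3mC_1^2/(4\mu)$, the right side is at least $\mu|w|_P^2$. ∎

## VI. Convergence Analysis

### A. From perfect information to networks

**Theorem 1.** *Let $\mathfrak L$ be a family of rules satisfying Assumptions 3 and 4. The following are equivalent.*

*(i) For every society and every game satisfying Assumption 2, $x(t)\to x^*$ along every bounded solution of $\mathcal P$.*

*(ii) All rules in $\mathfrak L$ are passive of one common order $\alpha\in[0,2]$.*

*(iii) For every society, every game satisfying Assumption 2, and every graph satisfying Assumption 1 and (1), $\mathbf x(t)\to\mathbf 1\otimes x^*$ along every bounded solution of $\widetilde{\mathcal P}$.*

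*If (ii) fails, both (i) and (iii) are violated by periodic solutions.*

*Proof. Necessity of (ii).* Suppose (ii) fails. Lemmas 3 and 4, with $X^i=X$ and $U'=U$, give a periodic solution of $\mathcal P$ with nonconstant actions.

Keep the resulting $N,\mu,\theta$, and fix any graph satisfying (1). Multiply all speeds by $\epsilon$ and rescale time. The rules are then unchanged, and the estimator becomes $\epsilon\dot z=-\mathcal S\mathbf L\mathbf x$.

Drive this estimator with $X$. Writing $\mathbf x=\mathbf 1\otimes X+\mathcal S^Tv$ and $b=\mathcal S(\mathbf 1\otimes\dot X)$, we have $\dot v=-Mv/\epsilon-b$. The periodic solution satisfies
$$v(t)=-\epsilon\int_0^\infty e^{-Ms}b(t-\epsilon s)\,ds,\qquad\dot v(t)=\int_0^\infty Me^{-Ms}\big(b(t-\epsilon s)-b(t)\big)ds.$$
Thus $v\to0$ in $C^1$ as $\epsilon\to0$. For small $\epsilon$, apply Lemma 4 with $X^i=\mathbf x^i$ and $U'=U+\mathcal R\mathbf L\mathcal S^Tv$. The input in (8) is then exactly $U$, so (iii) fails.

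*Sufficiency of (ii).* Use the centred coordinates of Section IV. Assumption 3(i) provides a rest point with zero input and output. Given a solution on $[0,\infty)$, use Assumption 4 to prolong each player's trajectory backwards so that it starts at this rest point.

For $\mathcal P$, put $\mathcal Na=F(a)$. For $\widetilde{\mathcal P}$, define $\mathcal N$ by (9). For $t\ge0$, take $\zeta$ to be the difference between the actual estimates and those generated by the prolonged signal $x$. This is a free motion of the estimator, so it decays exponentially. Extend it smoothly to vanish for $t\le-1$.

In both cases (10) holds, by (4) or Lemma 2. Also,
$$w=u+\mathcal Nx \tag{19}$$
has compact support and vanishes for $t\ge0$.

Now let the solution be bounded. Its triples $(\xi_i,u_i,\dot u_i)$ lie in compact sets. For any $T>0$, follow it until time $T$ and then steer each player back to rest. This gives excursions, stacked as $(\tilde u,\tilde x)$.

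The signal $\tilde u+\mathcal N\tilde x$ equals $w$ up to time $T$. During the return, it and its derivative are bounded uniformly in $T$. Afterwards both decay exponentially. Its $H^1$ norm is therefore bounded uniformly in $T$. Summing the players' passivity inequalities and using (10),
$$0\le\langle\tilde u,\tilde x\rangle_\alpha\le-\eta\|\tilde x\|_\alpha^2+C\|\tilde x\|_\alpha .$$
So $\|\tilde x\|_\alpha$ is bounded uniformly in $T$. By (5), $\Delta_\tau x\in L^2(0,\infty)$ for every $\tau>0$. Since $x$ is Lipschitz, Barbalat's lemma gives $\Delta_\tau x(t)\to0$.

The omega-limit set consists of bounded solutions on $\mathbb R$. Along each of them the action is therefore a constant $\bar x$. In the networked case, stability of the estimator then forces $\mathbf x=\mathbf 1\otimes\bar x$. In both cases $u=-F(\bar x)$, and Assumption 3(ii) shows that $\bar x$ is an NE. Hence $\bar x=x^*$, which proves (i) and (iii). ∎

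**Remark 2.** The implication from (i) to (iii) can be used without knowing $\alpha$. A convergence proof under perfect information, obtained by any method, transfers to the network. The weights can be fixed before the rules and speeds are chosen.

### B. Global convergence

Theorem 1 must refer to bounded solutions, since Definition 1 is also satisfied by $\dot x=-u$. A stability condition on a single isolated player removes this restriction.

**Definition 2.** A rule is *regular* if $Z$ and $\Omega$ are Euclidean spaces, $f$ and $h$ are globally Lipschitz, and the following holds. In the one-player problem $J(x)=\frac12|x-r|^2$, that is, under $u=r-x$, it has a globally exponentially stable equilibrium, with constants independent of $r$.

**Theorem 2.** *If the rules in Theorem 1 are regular, the word "bounded" can be deleted from (i) and (iii).*

*Proof.* It suffices to assume (ii) and prove that every solution converges. Solutions exist on $[0,\infty)$ by the global Lipschitz property. Prolong a solution backwards, and define $\mathcal N$ and $w$ as in (19). We drop the subscript $\alpha$. All constants below are independent of $T$.

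*Step 1: an energy bound.* Fix $T>0$. Choose $a,b\in C_c^1$ that agree with $x,u$ on $(-\infty,T]$, each with squared norm within $1$ of the infimum over such extensions.

Let $d\in H^1$ vanish on $(-\infty,T]$. By density, $\|a+sd\|^2\ge\|a\|^2-1$ for every real $s$, and likewise for $b$. Hence
$$|\langle a,d\rangle|\le\|d\|,\qquad|\langle b,d\rangle|\le\|d\|. \tag{20}$$

Drive the rules from rest with the feedback $u'=a+b-x'$. This trajectory agrees with the original one until time $T$. By regularity it returns exponentially to the rest point. Thus $x'=a+d$ and $u'=b-d$, with $d$ as above.

At a late time $T'$, steer it exactly to rest using Assumption 4 on a fixed neighbourhood of the rest point. The changes to $u'$ and $x'$ have $H^1$ norm at most $C$, and they tend weakly to zero as $T'\to\infty$. Passivity therefore gives $\langle u',x'\rangle\ge-C$. By (20),
$$-C\le\langle b-d,a+d\rangle\le\langle b,a\rangle+2\|d\|-\|d\|^2\le\langle b,a\rangle+1.$$

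By causality, $b_0=w-\mathcal Na$ also agrees with $u$ until time $T$. So $\|b\|\le\|b_0\|+1\le C(1+\|a\|)$. Applying (20) to $b-b_0$, and then (10),
$$\langle b,a\rangle\le\langle b_0,a\rangle+\|b-b_0\|\le-\eta\|a\|^2+C(1+\|a\|).$$
Thus $\|a\|$ and $\|b\|$ are bounded uniformly in $T$. For $r=u+x$, (5) gives
$$\int_0^\infty|\Delta_\tau r|^2dt\le C\tau^\alpha. \tag{21}$$

*Step 2: tracking.* Regard the rules under $u=r-x$, followed by the estimator if present, as one globally Lipschitz system with input $r$ and state $s$. For constant $r$, this cascade has a uniformly exponentially stable equilibrium $\bar s(r)$. By Assumption 3(ii), the action profile and all estimates equal $r$ there.

Choose $\ell$ so that constant inputs contract the distance to equilibrium by $1/2$ in time $\ell$. Let $r_k$ be the mean of $r$ on $I_k=[k\ell,(k+1)\ell]$. Integrating (21) over $\tau\in(0,2\ell)$ shows that
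$$\|r-r_k\|_{L^2(I_k)}\to0,\qquad r_{k+1}-r_k\to0.$$
Gronwall's inequality gives
$$|s((k+1)\ell)-\bar s(r_k)|\le\tfrac12|s(k\ell)-\bar s(r_k)|+C\|r-r_k\|_{L^2(I_k)}.$$
The same comparison for two constant inputs shows that $\bar s$ is Lipschitz. It follows that $s-\bar s(r_k)\to0$ uniformly on $I_k$.

Consequently $x-r_k\to0$ and $u+F(r_k)\to0$ uniformly on $I_k$. On the other hand, $u=r-x\to0$ in $L^2(I_k)$. Thus $F(r_k)\to0$. Strong monotonicity gives $r_k\to x^*$, so $s(t)\to\bar s(x^*)$. ∎

### C. Compact action sets

Assumption 4 typically fails on the boundary of a simplex. It is not needed when $\delta$-passivity is already known.

**Theorem 3.** *Let Assumptions 1 and 2 and condition (1) hold. Suppose each rule has a compact, forward invariant state space and satisfies Assumption 3(ii). Suppose also that $\int_0^T\dot u_i^T\dot x_i\,dt$ is bounded below in $T$ along each of its trajectories. Then $\mathbf x(t)\to\mathbf 1\otimes x^*$ along every solution of $\widetilde{\mathcal P}$.*

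*Proof.* In centred coordinates, extend $x$ to a $C^1$ signal vanishing for $t\le-1$. Define $\mathcal N$ as before, so that $u=-\mathcal Nx$ for $t\ge0$.

Given $T$, choose $a\in C_c^1$ that agrees with $x$ up to time $T$ and satisfies $\int_T^\infty|\dot a|^2dt\le1$. Splitting the time integral at $0$ and $T$ gives
$$\langle\mathcal Na,a\rangle_2\le C-\int_0^T\dot u^T\dot x\,dt+\|\mathcal Na\|_2\le C(1+\|a\|_2).$$
By (10), $\|a\|_2$ is bounded uniformly in $T$. The omega-limit argument of Theorem 1 completes the proof. ∎

This covers any mixture of Smith and Brown–von Neumann–Nash players [9], [10], at any speeds, including games whose NE lies on the boundary.

## VII. Examples of Every Order

The fractional orders cannot be omitted from Theorem 1.

**Theorem 4.** *For each $\alpha\in(0,2)$ there is a regular rule, satisfying Assumptions 3 and 4, that is passive of order $\alpha$ and of no other order. Its societies converge globally in every game satisfying Assumption 2, under perfect information and over every graph satisfying (1). The rule is neither EIP nor $\delta$-passive.*

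*Proof.* Put $\beta=\alpha/2$ and $a_1=\beta^2/4$. Let $a_2>0$ solve $4a_2+\beta^2a_2^2=(1-\beta)^2$. Identify $\mathbb R^6$ with $\mathbb C^3$, and let $\operatorname{sat}$ be the projection onto the unit disc. Consider
$$\begin{aligned}&\dot p=u,\qquad x=p+(y_1,y_2,0),\\&\dot y_1=u_1-y_1,\qquad\dot v=y_1-v,\\&\dot y_2=u_2-a_1y_2-w,\qquad\dot w=y_2-a_2w+d,\\&d=\operatorname{sat}(p_3)\operatorname{sat}(y_1-v).\end{aligned}$$

*Assumptions.* The rest points have $u=0$, arbitrary $p$, and all other states zero. Assumption 3 follows from $\dot p=u$.

With $d$ omitted, each of the three channels is a controllable linear system. Steer the first and third channels, and then steer the second with $d$ as a known forcing. This proves Assumption 4.

The vector field is globally Lipschitz. Under $u=r-x$, each linear channel is exponentially stable: use the squared norms of $(p_1-r_1,y_1)$, $(p_2-r_2,y_2,w)$ and $p_3-r_3$, and note that $v$ is a stable filter of $y_1$. Since $|d|\le|y_1-v|$, the rule is regular.

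*Passivity of order $\alpha$.* At each frequency the integrators contribute nothing to $\operatorname{Re}(\hat u^*\hat x)$, and the first channel contributes $|\hat y_1|^2$. In the second channel, substitute $\hat w=(\hat y_2+\hat d)/(a_2+\iota\omega)$ and minimize over $\hat y_2$:
$$\operatorname{Re}(\hat u_2^*\hat y_2)=a_1|\hat y_2|^2+\operatorname{Re}(\hat w^*\hat y_2)\ge-\frac{|\hat d|^2}{\beta^2\omega^2+(1-\beta)^2}. \tag{22}$$
With $\kappa=\beta^\beta(1-\beta)^{1-\beta}$, the weighted arithmetic–geometric mean inequality gives
$$\frac{\omega^2}{1+\omega^2}\le\kappa|\omega|^\alpha\le\beta^2\omega^2+(1-\beta)^2.$$
Hence $\|d\|_0^2\le\|y_1-v\|_0^2\le\kappa\|y_1\|_\alpha^2$. On every excursion,
$$\langle u,x-\bar x\rangle_\alpha\ge\|y_1\|_\alpha^2-\|d\|_0^2/\kappa\ge0.$$

*Failure of every other order.* Let $\gamma\in[0,1]$ with $\gamma\ne\beta$. For distinct positive rationals $\omega_1,\omega_2$, take the zero-mean periodic trajectory with
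$$y_1=e^{\iota\omega_1t},\qquad p_3=e^{\iota(\omega_2-\omega_1)t}.$$
Then $d$ has frequency $\omega_2$. Choose $y_2$ at that frequency to give equality in (22). The mean supply of order $2\gamma$ is
$$\omega_1^{2\gamma}\left[1-\frac{\omega_1^{2-2\gamma}}{1+\omega_1^2}\cdot\frac{\omega_2^{2\gamma}}{\beta^2\omega_2^2+(1-\beta)^2}\right]. \tag{23}$$
With the convention $0^0=1$, the supremum of the product in the brackets is
$$\left(\frac\gamma\beta\right)^{2\gamma}\left(\frac{1-\gamma}{1-\beta}\right)^{2(1-\gamma)}.$$
This exceeds $1$ by strict positivity of relative entropy. So (23) is negative for suitable frequencies.

Use Assumption 4 to form an excursion from the origin that follows this trajectory for time $T$. Its increment function divided by $T$ is uniformly bounded, and converges pointwise to the corresponding time average of the periodic trajectory. Integrating against $\nu_{2\gamma}$ shows that $\langle u,x\rangle_{2\gamma}/T$ tends to (23). The rule is therefore not passive of order $2\gamma$.

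The convergence statement follows from Theorems 1 and 2. ∎

## VIII. Conclusion

For controllable, Nash stationary learning rules, convergence of bounded solutions in all strongly monotone games is equivalent to passivity of a common order in $[0,2]$. Laplacian feedback preserves every such order. One network, tuned only to $N$, $\mu$ and $\theta$, therefore distributes all these dynamics.

We have not determined whether the factor $N$ in (1) is necessary for a bound that is independent of the rule. The converse uses societies of unrestricted size, so it does not characterize the rules that converge for one fixed number of players. Directed graphs, where the reciprocity in (11) fails, also remain open.
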